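# Channel assignment by memoized backtracking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cygan and Kowalik solved channel assignment with weights at most $\ell$ in time $O^*((\ell+1)^n)$ by combining inclusion–exclusion, dynamic programming and the fast zeta transform. We show that for $\ell\ge2$ the textbook recurrence for independent sets, with memoization, already runs in this time. The proof is a short labelling argument. The rest of their theorem, namely the space bound $O^*(\ell^n)$ and the case $\ell=1$, needs one additional inclusion–exclusion identity. As a by-product, the same recurrence runs in time $O^*((\sqrt\ell+\sqrt{\ell+1})^n)$, which improves on the bound of Kowalik and Socała.

## 1. Introduction

Fix an integer $\ell\ge1$. An instance of *$\ell$-bounded channel assignment* is a set $V$ of $n\ge1$ vertices with weights $w(u,v)=w(v,u)\in\{0,\dots,\ell\}$ for distinct $u,v$. A map $c:V\to[s]=\{1,\dots,s\}$ is a *proper assignment of span at most $s$* if
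$$|c(u)-c(v)|\ge w(u,v)\qquad\text{for all }u\ne v.$$
The elements of $[s]$ are called *channels*. The notation $O^*$ hides polynomial factors.

We reprove the following theorem.

**Theorem 1 (Cygan and Kowalik [3]).** *In time $O^*((\ell+1)^n)$ one can count the proper assignments of span at most $s$, and so decide whether one exists. In the same time one can find a proper assignment of minimum span. For $\ell\ge2$, these time bounds can be achieved using $O^*(\ell^n)$ space.*

The space bound in [3] also assumes $\ell\ge2$. For $\ell=1$, which is graph colouring, that paper cites Björklund, Husfeldt and Koivisto [2].

### Previous results

McDiarmid [8] obtained time $O^*((2\ell+1)^n)$, and Král' [7] obtained $O^*((\ell+2)^n)$. We know of three routes to $O^*((\ell+1)^n)$ or better.

- Cygan and Kowalik [3] use inclusion–exclusion. Each term is computed by a dynamic program over $(\ell-1)$-tuples of disjoint sets. That program is too slow as it stands, so they accelerate it with one fast zeta transform for each $(\ell-2)$-tuple. Counting and finding require further modifications.
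- Junosza-Szaniawski and Rzążewski [5] decide the more general problem of generalized list $T$-colouring in time and space $O^*((\ell+1)^n)$ for $\ell\ge2$. They use a dynamic program over sets of vectors, with a separate recursive procedure that computes a product of two such sets quickly.
- Kowalik and Socała [6] obtain time and space $O^*((2\sqrt{\ell+1})^n)$ by solving the problem on all halves of $V$ and merging the results. A more involved version counts assignments. This gives the time bound of Theorem 1 for $\ell\ge3$ and the space bound for $\ell\ge5$.

For $L(2,1)$-labelling, a special case of $\ell=2$, time $O^*(2.6488^n)$ is known [4].

### What is new

Our main contribution is a simpler proof of Theorem 1, given in Sections 2 and 3. It has no transform, acceleration subroutine or merging step, and it relies on no outside result. For $\ell\ge2$ the time bound does not need inclusion–exclusion either. The key step is Lemma 3, which shows that ordinary backtracking meets few distinct subproblems.

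Counting the same subproblems in another way gives a bound that, to our knowledge, is new. It improves the best previous running time for every $\ell\ge3$. For example, the base for $\ell=3$ drops from $4$ to less than $3.733$.

**Theorem 2.** *The counting, decision and search problems of Theorem 1 can be solved in time and space $O^*((\sqrt\ell+\sqrt{\ell+1})^n)$.*

Theorem 2 is proved in Section 4 and is not needed for Theorem 1.

Several ingredients are known. Recurrence (1) below is classical, and its memoized form is the standard decision diagram for independent sets [1]. Remembering only recently used channels is common to [3, 5, 6]. Treating a channel one vertex at a time underlies both the fast zeta transform and the procedure of [5], and the counting algorithm of [6] orders channel–vertex pairs as we do. Identity (3) is the inclusion–exclusion of [2, 3].

## 2. The time bound

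The minimum span is at most $s_0=(n-1)\ell+1$, since the vertices can be placed $\ell$ channels apart. We therefore assume $s=O(n)$, as in [3]. The appendix shows that this loses nothing even for counting.

### The algorithm

Order $V$ arbitrarily. Call the pairs in $[s]\times V$ *slots*, and order them lexicographically, channel first. Put $w(v,v)=\infty$. Two distinct slots $(i,u)$ and $(j,v)$ *conflict* if $|i-j|<w(u,v)$. A set of slots is *independent* if no two of its slots conflict. Any two slots of the same vertex conflict, so the independent sets of size $n$ are exactly the proper assignments.

For a set $S$ of slots, let $P(S)=\sum_J z^{|J|}$, where $J$ ranges over the independent subsets of $S$. Let $N[p]$ consist of the slot $p$ and the slots that conflict with it. An independent set either omits $p$ or takes it, so
$$
P(\emptyset)=1,\qquad P(S)=P(S\setminus\{p\})+z\,P(S\setminus N[p])\quad\text{for }p=\min S. \tag{1}
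$$

Given a set $L$ of allowed slots, the algorithm evaluates $P(L)$ by (1), storing each computed value in a balanced search tree. The coefficient of $z^n$ is the number of proper assignments contained in $L$. Taking $L=[s]\times V$ counts all of them.

The polynomials have degree at most $sn$ and coefficients at most $2^{sn}$. Hence time and space are bounded, up to a polynomial factor, by the number of distinct sets $S$ that the recursion reaches.

### Counting the sets reached

Let $S\ne\emptyset$ be a set reached, and let $p=\min S$. Fix one branch of the recursion that leads from $L$ to $S$, and let $I$ be the set of slots taken along it. Each step deletes the first remaining slot and, if that slot is taken, all slots in conflict with it. Therefore $I$ is independent, all its slots precede $p$, and
$$
S=\{q\in L:\ q\ge p\text{ and }q\text{ conflicts with no slot of }I\}. \tag{2}
$$

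**Lemma 3.** *Let $\ell\ge2$. For each slot $p$, the recursion reaches at most $(\ell+1)^n$ sets $S$ with $\min S=p$.*

*Proof.* Let $t$ be the channel of $p$. Consider the window $W=\{t-\ell+2,\dots,t\}$, which has $\ell-1\ge1$ elements.

Each vertex has at most one slot in $I\cup S$ on a channel $\le t$. Indeed, if it had two, the earlier one would be on a channel below $t$, hence in $I$, and it would conflict with the later one. But no slot of $I$ conflicts with a slot of $I\cup S$.

Label each vertex with the channel of this slot if that channel is in $W$, with *old* if the channel is below $W$, and with *none* if there is no such slot. There are $\ell+1$ labels, so it suffices to recover $S$ from the labelling.

The labelling gives the set $K=(I\cup S)\cap(W\times V)$. The slots of $K$ from $p$ onwards are exactly the slots of $S$ on channel $t$. The slots of $K$ before $p$ are exactly the slots of $I$ in the window.

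It remains to decide whether a slot $(j,u)\in L$ with $j>t$ lies in $S$. By (2), we must test whether it conflicts with a slot of $I$. We know the slots of $I$ in the window. The other slots of $I$ are at least $\ell$ channels below $j$, so one of them conflicts with $(j,u)$ exactly when $u$ is *old*. ∎

The saving over $(\ell+2)^n$ comes from the label $t$, which has two meanings. Before $p$ it means "has taken channel $t$", and from $p$ onwards it means "may still take channel $t$".

There are $sn$ choices of $p$, so for $\ell\ge2$ the algorithm counts in time $O^*((\ell+1)^n)$.

### Finding an assignment

Find the least $s\le s_0$ for which the count is positive. Start with $L=[s]\times V$ and go through the slots, deleting each one from $L$ if the count stays positive without it. At the end, $L$ contains a proper assignment. Any slot outside that assignment would have been deleted, so $L$ is that assignment. This uses polynomially many counts and polynomial extra space.

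## 3. The space bound and the case $\ell=1$

In this section only, put $w(v,v)=\ell$ instead of $\infty$. Statements (1) and (2) still hold, but an independent set may now use a vertex more than once. The proper assignments are the independent sets of size $n$ that use every vertex. Writing $L_X=L\cap([s]\times X)$, we have
$$
\#\{\text{proper assignments contained in }L\}=[z^n]\sum_{X\subseteq V}(-1)^{n-|X|}P(L_X). \tag{3}
$$
Indeed, an independent set of size $n$ whose vertex set is $Y$ contributes $\sum_{Y\subseteq X\subseteq V}(-1)^{n-|X|}$. This is $1$ if $Y=V$ and $0$ otherwise.

**The case $\ell\ge2$.** Evaluate each $P(L_X)$ by the algorithm of Section 2, clearing the stored values between terms.

The proof of Lemma 3 now works without the label *old*. Slots of $I$ below the window conflict with no slot above channel $t$, so $p$ and $K$ alone determine $S$. Two slots of one vertex inside the window still conflict, so, as before, $K\subseteq W\times X$ contains at most one slot of each vertex. Hence there are at most $\ell^{|X|}$ possibilities for $K$.

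The space used is therefore $O^*(\ell^n)$, and the total time is
$$
O^*\Big(\sum_{X\subseteq V}\ell^{|X|}\Big)=O^*((\ell+1)^n).
$$

**The case $\ell=1$.** We follow [2]. Slots on different channels do not conflict, so
$$P(L_X)=\prod_{t=1}^sP\big(L_X\cap(\{t\}\times V)\big).$$
At most $s2^n$ sets of slots lie within a single channel. Tabulate $P$ on all of them by (1), and then evaluate (3). This takes time $O^*(2^n)$.

In both cases $L$ is arbitrary, so the procedure for finding an assignment applies unchanged. This completes the proof of Theorem 1. ∎

## 4. The same algorithm is faster for $\ell\ge3$

We now prove Theorem 2. Return to the algorithm of Section 2, with $w(v,v)=\infty$ and any $\ell\ge1$. A set $S$ can be described either through the vertices already assigned or through those not yet assigned, and we count whichever description has fewer possibilities. This is the balancing idea of Kowalik and Socała [6], but here it appears only in the analysis.

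*Proof of Theorem 2.* Fix $p=(t,v)$ and $D\subseteq V$. We count the reached sets $S$ with $\min S=p$ for which the set $I$ in (2) has vertex set $D$. Write $I=\{(c(u),u):u\in D\}$. Put $t_x=t+1$ for $x<v$ and $t_x=t$ for $x\ge v$, so that $(j,x)\ge p$ exactly when $j\ge t_x$. Then (2) says
$$
S=\{(j,x)\in L:\ x\notin D,\ j\ge b(x)\},
$$
where
$$
b(x)=\max\big(\{t_x\}\cup\{c(u)+w(u,x):u\in D\}\big).
$$

Thus $S$ is determined by the numbers $b(x)$ for $x\notin D$. Since $t_x\le b(x)\le t+\ell$, the number $b(x)$ has at most $\beta_x=t+\ell-t_x+1$ possible values.

Replacing each $c(u)$ by $a(u)=\max\{c(u),t-\ell\}$ does not change $b$, because the affected terms remain at most $t$. So $S$ is also determined by the numbers $a(u)$ for $u\in D$. Since $t-\ell\le a(u)<t_u$, the number $a(u)$ has at most $\alpha_u=t_u-t+\ell$ possible values.

The number of sets $S$ for this $p$ and $D$ is therefore at most
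$$
\min\Big\{\prod_{u\in D}\alpha_u,\ \prod_{u\notin D}\beta_u\Big\}\ \le\ \prod_{u\in D}\sqrt{\alpha_u}\ \prod_{u\notin D}\sqrt{\beta_u}.
$$
The numbers $\alpha_u$ and $\beta_u$ do not depend on $D$, and $\{\alpha_u,\beta_u\}=\{\ell,\ell+1\}$ for every vertex $u$. Summing over $D\subseteq V$ gives
$$
\prod_{u\in V}\big(\sqrt{\alpha_u}+\sqrt{\beta_u}\big)=\big(\sqrt\ell+\sqrt{\ell+1}\big)^n.
$$
There are $sn$ choices of $p$, and an assignment is found as before. ∎

## Appendix. Counting when $s$ is large

The bounds hold even if $s$ is given in binary. The reason is the known fact that the count is eventually a polynomial in $s$ (see [8, 9]). Here is a proof.

*Compress* an assignment by shifting its lowest used channel to $1$ and shrinking to $\ell$ every larger difference between consecutive used channels. The distance between two vertices is either unchanged or at least $\ell$ both before and after. So an assignment is proper if and only if its compression is.

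Consider a compressed assignment with highest channel $m\le s_0$ and with $g\le n-1$ consecutive differences equal to $\ell$. To undo the compression, choose a shift and an increase for each of these $g$ differences. These are $g+1$ nonnegative integers with sum at most $s-m$, so for $s\ge s_0$ there are $\binom{s-m+g+1}{g+1}$ choices.

Hence, for $s\ge s_0$, the number of proper assignments is a polynomial in $s$ of degree at most $n$. Compute it for $s=s_0,\dots,s_0+n$ and interpolate.
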